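\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fA}{\mathfrak A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}
\title{On the Density Theorem of Fang, Hadwin and Ravichandran}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\fA$ be a transitive algebra on a Hilbert space $\cH$ which
contains the commutant of a finite von Neumann algebra. Fang, Hadwin
and Ravichandran showed that $2$-fold transitivity forces $\fA$ to be
strongly dense in $\cB(\cH)$. We give a one-page proof, by examining a
shortest nontrivial relation $\sum_i\ip{T\xi_i}{\eta_i}=0$ satisfied
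by all $T\in\fA$. Besides elementary Hilbert space geometry, it uses
the polar decomposition of one bounded operator and the definition of
finiteness.
\end{abstract}

\section*{Introduction}

Let $\cH$ be a nonzero complex Hilbert space of any dimension, and
write $\cB(\cH)$ for its algebra of bounded operators. A unital
subalgebra $\fA\subseteq\cB(\cH)$ is called \emph{transitive} when
$\{0\}$ and $\cH$ are its only closed invariant subspaces, or
equivalently, when $\fA\xi$ is dense for every $\xi\neq0$. Such an
algebra is \emph{$2$-fold transitive} when
$\{(T\xi_1,T\xi_2):T\in\fA\}$ is dense in $\cH\oplus\cH$ for every
linearly independent pair $\xi_1,\xi_2$; $n$-fold transitivity is
defined in the same way. Arveson~\cite{Ar} showed that a transitive
algebra is strongly dense as soon as it contains a maximal abelian von
Neumann algebra. He also asked whether $2$-fold transitivity always
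suffices for density (see 10.5 of~\cite{R-R}). Fang, Hadwin and
Ravichandran proved that it does if $\fA$ contains the commutant
$\cM'$ of a finite von Neumann algebra $\cM$ (Theorem~3.1
of~\cite{FHR}). The purpose of this paper is to give a simpler proof
of their theorem.

\medskip
The proof in~\cite{FHR} passes from $n$-fold to $(n+1)$-fold
transitivity by induction. It rests on a characterization of $n$-fold
transitivity by invariant projections (Proposition~1.3 there, itself
obtained by induction), on an analysis of the corners of these
projections (Lemma~2.1, Corollary~2.2 and Lemma~2.3), and on the
finiteness of matrix algebras over $\cM$. The usual alternative for
theorems of this kind is Arveson's method~\cite{Ar,R-R}. There one
reduces, again by induction, to unbounded graph transformations, and
must then show that these are closable and that their closures are
scalar. See~\cite{BDFP,Hu} for work on the closability step.

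\medskip
Our argument needs no induction, no description of invariant
subspaces, no unbounded operators and no theorem about finite von
Neumann algebras. If $\fA$ is not dense, it satisfies a nontrivial
relation $\sum_{i=1}^n\ip{T\xi_i}{\eta_i}=0$. Take a shortest one, and
let $\cK$ consist of all tuples which can replace
$(\xi_1,\dots,\xi_n)$ in it. Since no shorter relation exists, an
element of $\cK$ is determined by its first coordinate. By $2$-fold
transitivity, the first two coordinates fill a dense subset of
$\cH\oplus\cH$. So two copies of $\cH$ fit into one, compatibly with
$\cM'$, and finiteness forbids this.

\medskip
The ingredients have earlier sources. The link between $n$-fold
transitivity and annihilating functionals of finite rank is due to
Azoff~\cite{Az}. Davidson, Marcoux and Radjavi lower the rank of such
functionals to study products of transitive spaces of matrices
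(Section~4 of~\cite{DMR}). The choice of a shortest relation is
familiar from Artin's proof of the independence of characters, and a
minimal rank argument gives Burnside's theorem in~\cite{H-R}.
Invariant subspaces determined by their first coordinate are Arveson's
graph subspaces. The idea of contradicting finiteness through a polar
decomposition is taken from~\cite{FHR}. What we add is the observation
that a shortest relation leads directly to that contradiction.

\medskip
Section~1 fixes notation and proves the one lemma we need. Section~2
contains the main theorem (Theorem~\ref{main}) and comments on its
hypotheses. Background on invariant subspaces can be found
in~\cite{R-R}, and on von Neumann algebras in~\cite{K-R}.

\section{On finite von Neumann algebras}

Inner products are linear in the first variable. We write $\cH^{(n)}$
for the Hilbert space of $n$-tuples $x=(x_1,\dots,x_n)$ of vectors in
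$\cH$, and put $T^{(n)}x=(Tx_1,\dots,Tx_n)$ for $T\in\cB(\cH)$. A von
Neumann algebra $\cM=\cM''$ on $\cH$ is \emph{finite} if every
isometry in $\cM$ is unitary. The following fact is standard, and we
derive it from this definition.

\begin{Lemma}\label{finite}
Let $\cM$ be a finite von Neumann algebra on $\cH$, and let
$Z:\cH^{(2)}\to\cH$ be a bounded operator with $ZT^{(2)}=TZ$ for all
$T\in\cM'$. Then $Z$ is not injective.
\end{Lemma}

\begin{proof}
Suppose $Z$ is injective. In its polar decomposition $Z=U|Z|$, the
operator $|Z|$ then has dense range and $U:\cH^{(2)}\to\cH$ is an
isometry. Let $T\in\cM'$. Taking adjoints in the hypothesis for $T^*$
gives $Z^*T=T^{(2)}Z^*$. Thus $T^{(2)}$ commutes with $Z^*Z$, and so
with $|Z|$. Hence
\[
UT^{(2)}|Z|=ZT^{(2)}=TU|Z|,
\]
and therefore $UT^{(2)}=TU$. Write $U(x_1,x_2)=U_1x_1+U_2x_2$. Then
$U_1$ and $U_2$ are isometries in $\cM''=\cM$ with orthogonal ranges.
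So $U_1$ is not unitary, contrary to finiteness.
\end{proof}

\section{From $2$-fold transitivity to strong density}

\begin{Theorem}[Fang, Hadwin and Ravichandran]\label{main}
Suppose that a transitive algebra $\fA\subseteq\cB(\cH)$ is $2$-fold
transitive and contains $\cM'$ for some finite von Neumann algebra
$\cM$ on $\cH$. Then the strong closure of $\fA$ is $\cB(\cH)$.
\end{Theorem}

\begin{proof}
Suppose not. By the definition of the strong topology, there are
$B\in\cB(\cH)$, $n\geq1$ and $\xi\in\cH^{(n)}$ such that $B^{(n)}\xi$
is outside the closure of $\{T^{(n)}\xi:T\in\fA\}$. Take
$\eta\in\cH^{(n)}$ orthogonal to this closure but not to $B^{(n)}\xi$.
Then the functional
\[
\varphi(T)=\sum_{i=1}^n\ip{T\xi_i}{\eta_i}
\]
vanishes on $\fA$ but not on $\cB(\cH)$. Among all triples
$(n,\xi,\eta)$ with this last property, choose one with $n$ least. The
vectors $\xi_1,\dots,\xi_n$ are linearly independent, and so are
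$\eta_1,\dots,\eta_n$, since a dependence in either list would let us
write $\varphi$ with $n-1$ terms. Also $n\geq2$, because the dense set
$\fA\xi_1$ is not orthogonal to $\eta_1$. Put
\[
\cK=\Big\{x\in\cH^{(n)}:\ \sum_{i=1}^n\ip{Tx_i}{\eta_i}=0
\ \text{ for all }T\in\fA\Big\}.
\]
This closed subspace contains $\xi$. Since $\fA$ is an algebra, $\cK$
is invariant under $T^{(n)}$ for every $T\in\fA$. Define
\[
X:\cK\to\cH,\quad Xx=x_1,\qquad\qquad
Y:\cK\to\cH^{(2)},\quad Yx=(x_1,x_2).
\]

\emph{The operator $X$ is injective.} If $x\in\cK$ and $x_1=0$, then
the functional $T\mapsto\sum_{i=2}^n\ip{Tx_i}{\eta_i}$ vanishes on
$\fA$, and hence on $\cB(\cH)$ by the minimality of $n$. Given
$j\geq2$, use the independence of the $\eta_i$ to choose $\zeta\in\cH$
with $\ip{\zeta}{\eta_i}=\delta_{ij}$ for all $i$. At
$T=\ip{\,\cdot\,}{x_j}\zeta$ the functional takes the value
$\|x_j\|^2$. So $x=0$.

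\emph{The operator $Y$ has dense range.} Indeed, its range contains
$(T\xi_1,T\xi_2)$ for every $T\in\fA$, and $\fA$ is $2$-fold
transitive.

It follows that $Y^*$ is injective, and hence so is
$Z=XY^*:\cH^{(2)}\to\cH$. Let $T\in\cM'$. Both $T$ and $T^*$ lie in
$\fA$, so $\cK$ reduces $T^{(n)}$, and the restriction $T_{\cK}$ of
$T^{(n)}$ to $\cK$ satisfies $XT_{\cK}=TX$ and
$YT_{\cK}^*=(T^*)^{(2)}Y$. The adjoint of the second identity is
$T_{\cK}Y^*=Y^*T^{(2)}$. Therefore
\[
ZT^{(2)}=XT_{\cK}Y^*=TZ,
\]
which contradicts Lemma~\ref{finite}.
\end{proof}

A von Neumann algebra $\cM$ is \emph{standard} on $\cH$ if
$T\mapsto JT^*J$ is a $*$-anti-isomorphism of $\cM$ onto $\cM'$ for
some conjugate unitary $J$. We recover Corollary~3.2 of~\cite{FHR}.

\begin{Corollary}
Every $2$-fold transitive algebra which contains a standard finite von
Neumann algebra $\cM$ is strongly dense in $\cB(\cH)$.
\end{Corollary}

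\begin{proof}
The algebra $\cM'$ is $*$-anti-isomorphic to $\cM$, so it is finite.
Its commutant is $\cM$, and Theorem~\ref{main} applies.
\end{proof}

\noindent{\bf Remark 1.} Finiteness was used only to exclude two
isometries in $\cM$ with orthogonal ranges. If $E$ is a nonzero
central projection, such a pair restricts to another such pair in
$\cM E$. So the same proof works whenever $\cM$ has a nonzero finite
direct summand, that is, whenever $\cM$ is not properly infinite.

\medskip
\noindent{\bf Remark 2.} The recent preprint~\cite{OA} constructs a
nonzero quasinilpotent operator $S$ in the hyperfinite $II_1$ factor
$\cR$ with no nontrivial invariant projection in $\cR$. Granting that
result, which plays no part in the proofs above, $2$-fold transitivity
cannot be dropped from Theorem~\ref{main}. Indeed, the commutant
$\{S\}'$ on $L^2(\cR)$ contains $\cR'$ and $S$. Its invariant
projections therefore lie in $\cR$ and are trivial. Thus $\{S\}'$ is
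transitive and strongly closed, and it is proper because $S$ is not a
scalar.

\end{document}
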